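\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\BB}{{\cal B}}
\newcommand{\FF}{{\cal F}}
\newcommand{\LL}{{\cal L}}
\newcommand{\sA}{{\mathbb A}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ch}{{\rm ch}}

\begin{document}

\begin{center}
{\Large\bf Exact Dirac-Born-Infeld Dynamics on\\[2mm]
Tachyon Solitons of Any Codimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a closed form action for any stack of non-BPS D-branes, or of
branes and antibranes, which extends the tachyon Dirac-Born-Infeld (DBI)
action. In every codimension it has an infinitely thin soliton that
saturates a Bogomolny bound and has exactly the tension of the
corresponding D-brane. We prove that the fluctuating soliton solves all
the original field equations if and only if it solves the DBI equations.
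The proof covers arbitrary supergravity backgrounds, the Wess-Zumino term
and the Goldstone fermions. It also covers solitons with their own
tachyons and non-abelian gauge fields, which are governed by the same
action in lower dimension. For Sen's own actions we settle the two checks
that he left open. His vortex ansatz solves the full field equations,
although for every decreasing potential its tension is too small. His
fermionic kink ansatz solves them precisely when the Wess-Zumino coupling
function equals the potential.
\end{abstract}

\section{Introduction}\label{s1}

The tachyon on a non-BPS D$p$-brane of type II string theory is commonly
described by the action \cite{tdbi}
\begin{equation}\label{tdbi}
S=-\int d^{p+1}x\;V(T)\sqrt{-\det(g_{\mu\nu}+F_{\mu\nu}+\p_\mu T\p_\nu T)}\,,
\end{equation}
where $g$ is the induced metric. We set $2\pi\alpha'=1$. BPS and non-BPS
D$p$-branes then have tensions $\tau_p$ and $\sqrt2\,\tau_p$, with
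\begin{equation}\label{descent}
\tau_{p-k}=(2\pi)^{k/2}\,\tau_p\,.
\end{equation}

Sen \cite{sen} showed that the infinitely thin kink of (\ref{tdbi}) carries
the DBI action with no derivative corrections. His argument has two steps.
First, an ansatz for the fluctuating kink reduces the action to DBI form.
Second, solutions of the DBI equations are shown to solve the original
equations, so that no omitted mode is sourced. For the kink with fermions,
and for the vortex of a brane-antibrane action which he proposed, he carried
out the first step and left the second open.

Several extensions are known. Kluso\v n \cite{kluson} performed both steps
for the bosonic kink in a general background. Erkal, Kutasov and Lunin
\cite{ekl} observed that the kink becomes smooth when $T$ is used as a
world-volume coordinate. We shall rely on this idea throughout. Cal\`o,
Tallarita and Thomas performed the first step for two coincident kinks
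\cite{ctt1} and for a monopole \cite{ctt2}. Solitons of codimension up to
four were studied in \cite{iuy,kkkl}. There a Gaussian potential gives the
right tensions, but the gauge field under which the tachyon is charged is set
to zero by hand. Refs.\ \cite{general} treat general actions while neglecting
higher derivatives. In boundary string field theory the tensions
\cite{kmm,kl} and the world-volume actions \cite{ast} descend exactly in
every codimension. That approach works with the disk partition function,
which is not known as a local Lagrangian in closed form. To our knowledge the
second step has not been carried out for a DBI type action beyond codimension
one.

We shall carry out both steps in every codimension. Our Lagrangian is,
schematically,
\begin{equation}\label{schem}
\LL_p=-\tau_p\,e^{-\Phi}\sqrt{-\det g}\;\Tr\,\big|e^{\FF}\big|\,,\qquad
\FF=-T^2+iDT-i(F+B)\,,
\end{equation}
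where $\FF$ is the curvature of Quillen's superconnection \cite{quillen} and
$|\cdot|$ is a matrix valued length of a differential form. The supertrace of
$e^\FF$ is the known Ramond-Ramond (RR) coupling of the branes \cite{kw,kl}.
Other kinetic terms built from $\FF$ were proposed in \cite{aio}; we have not
found (\ref{schem}) in the literature. Like the brane-antibrane action of
\cite{sen}, it is postulated and is not derived from string theory.

Our main result is the pair of identities
\begin{equation}\label{main}
\int d^ky\;\LL_p=\LL_{p-k}\,,\qquad\qquad
\int d^ky\;\delta\LL_p=\delta\LL_{p-k}\,.
\end{equation}
They hold on the fluctuating soliton of codimension $k$, with $y$ the
coordinates across its core. The variation on the left is \emph{arbitrary},
and the one on the right is an explicit average of it. Thus the descent from
$\LL_p$ to $\LL_{p-k}$ is a consistent truncation, with the exact tension
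(\ref{descent}). The lower dimensional system can be one BPS brane, in which
case $\LL_{p-k}$ is the DBI Lagrangian, or any stable or unstable stack. The
kink of (\ref{tdbi}), with any positive integrable potential, is included as
a special case.

Section \ref{s2} defines the action and shows that the soliton minimizes the
energy. Section \ref{s3} proves (\ref{main}). Section \ref{s4} adds fermions
and RR fields, and answers Sen's question on the fermionic kink. Sections
\ref{s5} and \ref{s6} concern Sen's brane-antibrane action, which differs
from (\ref{schem}). There we show that it cannot reproduce (\ref{descent}),
and we verify the full equations on its vortex. Section \ref{s7} discusses
the scope of the results.

\section{The Soliton Solution}\label{s2}

We begin with the action. The Chan-Paton matrices of a stack form a
$\mathbb Z_2$-graded algebra $\BB$, which contains a distinguished element
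$\Lambda$.
\begin{itemize}
\item For $m$ branes and $n$ antibranes, $\BB$ consists of all
$(m+n)\times(m+n)$ matrices. The diagonal blocks are even, the off-diagonal
blocks are odd, and $\Lambda=\pm\,{\rm diag}(1_m,-1_n)$.
\item For $n$ non-BPS branes, $\BB$ consists of the matrices
$M_0\otimes1+M_1\otimes\sigma_1$, with $M_0,M_1$ of size $n$. The first term
is even, the second is odd, and $\Lambda=\pm1\otimes\sigma_1$.
\end{itemize}
We normalize the matrix trace by $\Tr\,1=\sqrt{\dim\BB}$. This equals $m+n$
in the first case and $\sqrt2\,n$ in the second, so that $\tau_p\Tr\,1$ is
the tension of the stack.

The fields are an even hermitian gauge field $A_\mu$, an odd hermitian
tachyon $T$, and an embedding $Z$ common to the whole stack.\footnote{For
$p<9$ in flat space, matrix valued transverse scalars are included by
dimensional reduction from $p=9$. The identities (\ref{main}) will hold point
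by point along the soliton, so they survive this reduction.} We write $g$,
$B$ and $\Phi$ for the pull-backs of the metric, the NS-NS two-form and the
dilaton. The differentials $dx^\mu$ are taken to anticommute with the odd
elements of $\BB$. Define
\begin{equation}\label{curv}
\sA=d-iA+iT\,,\qquad
\FF=\sA^2-iB=-T^2+i\,dx^\mu D_\mu T-i(F+B)\,,
\end{equation}
where $D_\mu T=\p_\mu T-i[A_\mu,T]$ and $F=dA-iA^2$. Expand
\begin{equation}
e^\FF=\sum_I dx^I\,E_I\,,\qquad E_I\in\BB\,,
\end{equation}
over increasing multi-indices $I$. For $|I|=|J|$ let
\begin{equation}\label{K}
K^{IJ}=-\det g\;\det(g^{\mu\nu})_{\mu\in I,\,\nu\in J}
=-(-1)^{\Sigma I+\Sigma J}\det(g_{\mu\nu})_{\mu\notin I,\,\nu\notin J}\,,
\end{equation}
and let $K^{IJ}=0$ otherwise. Here $\Sigma I$ is the sum of the indices in
$I$, and the second equality is Jacobi's formula for the minors of an inverse.
The precise meaning of (\ref{schem}) is
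\begin{equation}\label{action}
\LL_p=-\tau_p\,e^{-\Phi}\,\Tr\sqrt N\,,\qquad
N=\sum_{I,J}K^{IJ}E_I^\dagger E_J\,.
\end{equation}
The matrix $N$ is even and hermitian. We work where $N>0$, which is the
analogue of requiring a subcritical electric field. By (\ref{K}), $N$ is a
\emph{polynomial} in $g_{\mu\nu}$. Hence $\LL_p$ is smooth wherever $N>0$,
even if $g$ is degenerate.

To compare with known actions, write $e^{-i(F+B)}=\sum dx^IG_I$. For abelian
$F$ there is the standard identity
\begin{equation}\label{pf}
\sum K^{IJ}G_I^*G_J=-\det(g+F+B)\,.
\end{equation}
For positive $g$ this follows by skew-diagonalizing $F+B$ in an orthonormal
frame. It extends to all $g$ because both sides are polynomials. The three
consistency conditions imposed in \cite{sen} are now easy to check.
\begin{enumerate}
\item The action is gauge invariant. It is also reparametrization invariant.
\item For $T=0$ and diagonal $F$, (\ref{pf}) makes it a sum of DBI actions.
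\item For one non-BPS brane the tachyon is $T\sigma_1$, and
$e^\FF=e^{-T^2}(1+i\,dT\sigma_1)e^{-i(F+B)}$. Apply (\ref{pf}) in one more
dimension, to the metric $g+dz^2$ and the two-form $F+B+dT\wedge dz$. This
gives $N=-e^{-2T^2}\det(g+F+B+\p T\p T)$, which is (\ref{tdbi}) with
$V=\sqrt2\,\tau_pe^{-T^2}$. A brane-antibrane pair with real tachyon and equal
gauge fields gives $\sqrt2$ times this.
\end{enumerate}

Other potentials are obtained by adding to $N$ the term
\begin{equation}\label{w}
\Delta N=\sum K^{IJ}G_I^\dagger\,w(T)\,G_J\,,
\end{equation}
with $w$ a smooth even function. Indeed, consider (\ref{tdbi}) with tachyon
$\tilde T$ and any even $V>0$ with $\int V d\tilde T=\tau_{p-1}$. It is
reproduced by setting $Vd\tilde T=\sqrt2\,\tau_pe^{-T^2}dT$ and
$V^2=2\tau_p^2(e^{-2T^2}+w)$. We shall see that (\ref{w}) drops out of the
left hand sides of (\ref{main}). Elsewhere we take $w=0$.

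The RR charge density is the Chern character form
\begin{equation}\label{ch}
\ch=\sum_I i^{\lceil|I|/2\rceil}\,dx^I\,\Tr(\Lambda E_I)\,.
\end{equation}
It is real. To see this, note that $\FF$ is fixed by the conjugation which
reverses products, fixes $dx^\mu$ and acts as $\dagger$ on $\BB$. Therefore
$E_I^\dagger=(-1)^{\lceil|I|/2\rceil}E_I$. For $B=0$ the form $\ch$ is closed,
and changes by an exact form when $A$ and $T$ are varied \cite{quillen}.

We now bound the energy by this charge. Take $g=\eta$ and $B=\Phi=0$, and allow
the fields to depend on time. Then $N=P-Q$, where $P$ and $Q$ are the sums of
$E_I^\dagger E_I$ over $0\notin I$ and over $0\in I$. If we set
$g_{00}=-\nu^2$, then $N=\nu^2P-Q$, and the energy density is
$-\p\LL_p/\p\nu$ at $\nu=1$. Hence, for any spatial multi-index $I$,
\begin{equation}
T_{00}=\tau_p\Tr(N^{-1/2}P)\ \ge\ \tau_p\Tr\sqrt P\ \ge\
\tau_p\Tr\sqrt{E_I^\dagger E_I}\ \ge\ \tau_p\,|\Tr(\Lambda E_I)|\,.
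\end{equation}
The first two inequalities use the operator monotonicity of the square root;
in particular $0<N\le P$ implies $N^{-1/2}\ge P^{-1/2}$. The last uses the
unitarity of $\Lambda$. Integrating over a spatial plane $\mathbb R^k$, we get
\begin{equation}\label{bound}
\int d^kx\;T_{00}\ \ge\ \tau_{p-k}\,|q|\,,\qquad
q=(2\pi)^{-k/2}\int_{\mathbb R^k}\ch\,.
\end{equation}

To saturate the bound, take $\BB$ to be the Clifford algebra ${\rm Cl}_k$,
with odd hermitian generators obeying $\{\gamma_i,\gamma_j\}=2\delta_{ij}$.
For even $k$ it describes $2^{k/2-1}$ brane-antibrane pairs, and for odd $k$
it describes $2^{(k-1)/2}$ non-BPS branes. In both cases $\Tr\,1=2^{k/2}$ and
$\Lambda\propto\gamma_1\cdots\gamma_k$. The Atiyah-Bott-Shapiro configuration
\cite{abs} is $T=a\gamma_ix^i$, $A=0$. It has
\begin{equation}
e^\FF=e^{-a^2x^2}\prod_{i=1}^k(1+ia\,dx^i\gamma_i)\,,\qquad
N=(1+a^2)^k\,e^{-2a^2x^2}\,.
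\end{equation}
Therefore
\begin{equation}
|q|=1\,,\qquad\int d^kx\;T_{00}=\tau_{p-k}\,(1+a^{-2})^{k/2}\,.
\end{equation}
As $a\to\infty$ the energy density tends to $\tau_{p-k}\,\delta^{(k)}(x)$. By
(\ref{bound}) no configuration of the same charge has less energy, whatever
its gauge field or its symmetry.

\section{Fluctuations Around the Soliton}\label{s3}

Let $\BB'$ be the algebra of the stack that we wish to obtain. For one BPS
brane, $\BB'=\mathbb C$. Let $\BB$ be generated by $\BB'$ and
$\gamma_1,\dots,\gamma_k$, where the $\gamma_i$ commute with the even elements
of $\BB'$ and anticommute with the odd ones. This is again an algebra of one
of our two types, the type changing with each added generator. Every
$M\in\BB$ has a unique expansion in ordered products $\gamma_L$, and
\begin{equation}\label{trace}
M=\sum_{L\subset\{1,\dots,k\}}\gamma_LM_L\,,\quad M_L\in\BB'\,,\qquad
\Tr\,M=2^{k/2}\,\Tr'M_\emptyset\,.
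\end{equation}
Primes will always refer to the $(p-k)$-brane theory, whose coordinates are
$\xi^\alpha$.

In flat space the natural ansatz is
\begin{equation}\label{static}
T=a\gamma_i\big(x^i-t^i(\xi)\big)+T'(\xi)\,,\qquad A=A'_\alpha(\xi)\,d\xi^\alpha\,,
\end{equation}
with transverse coordinates that depend on $\xi$ only. Following the idea of
\cite{ekl}, we use $y^i=a(x^i-t^i(\xi))$ as world-volume coordinates. Then $a$
appears only in the embedding, through $x^i=t^i(\xi)+y^i/a$. At $1/a=0$ the
ansatz becomes
\begin{equation}\label{lift}
T=\gamma_iy^i+T'(\xi)\,,\qquad A=A'_\alpha(\xi)\,d\xi^\alpha\,,\qquad
Z=Z'(\xi)\,.
\end{equation}
This is a smooth configuration, and it makes sense in any background. We take
it as the definition of the infinitely thin soliton.

We can now state the result precisely. \emph{Let the primed fields be smooth
with $N'>0$, and otherwise arbitrary. Then the identities (\ref{main}) hold at
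the configuration (\ref{lift}), for every smooth compactly supported variation
of $T$, $A$ and $Z$, with}
\begin{equation}\label{proj}
\delta Z'=\overline{\delta Z}\,,\qquad
\delta A'_\alpha=\overline{(\delta A_\alpha)_\emptyset}\,,\qquad
\delta T'=\overline{(\delta T)_\emptyset}+i\sum_j\overline{(\delta A_j)_{\{j\}}}\,.
\end{equation}
Here $\overline f=\pi^{-k/2}\int d^ky\,e^{-y^2}f$. Since $\delta A_j$ is even
and hermitian, $(\delta A_j)_{\{j\}}$ is odd and antihermitian. Thus
$\delta T'$ is odd and hermitian, as it must be.

We first evaluate the action. On (\ref{lift}) the superconnection is a sum
$\sA_c+\sA'$ of anticommuting parts, with $\sA_c=dy^i\p_i+i\gamma_iy^i$. Hence
$\FF=\FF_c+\FF'$, where $\FF_c=\sA_c^2$ commutes with both parts. Put
$\eta_j=i\,dy^j\gamma_j$, with no sum. The $\eta_j$ have zero square, and they
commute with each other, with $d\xi^\alpha$ and with $\BB'$. So
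\begin{equation}\label{fact}
e^\FF=e^{\FF_c}\,e^{\FF'}\,,\qquad e^{\FF_c}=e^{-y^2}\prod_j(1+\eta_j)\,.
\end{equation}
The top component of $e^{\FF_c}$ is the Gaussian Thom form of Mathai and
Quillen \cite{mq}.

We order the coordinates with the $y$'s first. Call a multi-index $I$
\emph{full} if it contains all $k$ of the $y$ directions, and write $I'$ for
the rest of it. Since $\p_iZ=0$, all the $y$-rows and $y$-columns of $g$
vanish. By (\ref{K}), $K^{IJ}$ vanishes unless $I$ and $J$ are both full, and
then it equals $K'^{I'J'}$. For full $I$, (\ref{fact}) gives
\begin{equation}\label{EI}
E_I=e^{-y^2}\,u\,E'_{I'}\,,\qquad\text{where}\quad
\eta_1\cdots\eta_k\,d\xi^{I'}=dy^1\cdots dy^k\,d\xi^{I'}\,u\,.
\end{equation}
The unitary matrix $u$ is $\gamma_1\cdots\gamma_k$ times a phase, and depends
on $I'$ only through the parity of $|I'|$. Therefore
\begin{equation}\label{Nlift}
N=e^{-2y^2}N'>0\,,\qquad \LL_p=\pi^{-k/2}e^{-y^2}\LL_{p-k}\,,
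\end{equation}
where we used (\ref{trace}) and (\ref{descent}). This proves the first
identity in (\ref{main}).

For the second identity we need to control $\delta e^\FF$. Any $\BB$-valued
form $O$ can be expanded in the monomials $dy^R\gamma_L$, with coefficients
built from $d\xi^\alpha$ and $\BB'$. We write the term containing every $dy^i$
and every $\gamma_i$ as $\eta_1\cdots\eta_k\langle O\rangle$. The operation
$\langle\cdot\rangle$ has three properties.
\begin{enumerate}
\item[(a)] $\langle O_1OO_2\rangle=O_1\langle O\rangle O_2$ if $O_1$ and $O_2$
are built from $d\xi^\alpha$ and $\BB'$. This holds because they commute with
the $\eta_j$.
\item[(b)] $\langle[c,O\}\rangle=0$ if $c$ is built from $dy^i$ and
$\gamma_i$, where $[\,,\}$ is the graded commutator. Since
$[c_1c_2,O\}=[c_1,c_2O\}\pm[c_2,Oc_1\}$, it is enough to check generators. We
have $[dy^i,O\}=0$, while $[\gamma_i,O\}$ contains no $\gamma_i$.
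\item[(c)] For full $J$ and $M\in\BB'$,
$\Tr(Mu^\dagger O_J)=2^{k/2}\,\Tr'(M\langle O\rangle_{J'})$. Indeed
$O_J-u\langle O\rangle_{J'}$ consists of terms lacking some $\gamma_i$, and
these drop out by (\ref{trace}).
\end{enumerate}
We have $\delta\FF=[\sA,\delta\sA\}-i\delta B$, with
$\delta\sA=i\delta T-i\delta A$. Applying (a) and (b) to Duhamel's formula
$\delta e^\FF=\int_0^1ds\,e^{s\FF}\delta\FF\,e^{(1-s)\FF}$ gives
\begin{equation}\label{duh}
\langle\delta e^\FF\rangle=\int_0^1ds\;e^{s\FF'}\,
\langle\delta\FF\,e^{\FF_c}\rangle\,e^{(1-s)\FF'}\,.
\end{equation}
Since $\sA$ commutes with $\FF_c$, we may write
$[\sA,\delta\sA\}e^{\FF_c}=[\sA,\delta\sA\,e^{\FF_c}\}$. The term
$i\gamma_iy^i$ of $\sA$ then drops out by (b), leaving
\begin{equation}\label{trans}
\langle\delta\FF\,e^{\FF_c}\rangle=
\p_i\langle dy^i\,\delta\sA\,e^{\FF_c}\rangle
+\big[\sA',\langle\delta\sA\,e^{\FF_c}\rangle\big\}
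-i\langle\delta B\,e^{\FF_c}\rangle\,.
\end{equation}
In $e^{\FF_c}$ each $dy^j$ comes paired with $\gamma_j$. So the only terms of
$\delta\sA$ and $\delta B$ that contribute to the last two brackets are those
containing neither, or containing one pair $dy^j\gamma_j$. Explicitly,
\begin{align}
\langle\delta\sA\,e^{\FF_c}\rangle&=e^{-y^2}\Big(i(\delta T)_\emptyset
-i\,d\xi^\alpha(\delta A_\alpha)_\emptyset-\sum_j(\delta A_j)_{\{j\}}\Big)\,,\\
\langle\delta B\,e^{\FF_c}\rangle&=\tfrac12\,e^{-y^2}\,
\delta B_{\alpha\beta}\,d\xi^\alpha d\xi^\beta\,.
\end{align}
At fixed $y$, $\delta B_{\alpha\beta}$ is the variation of $B'_{\alpha\beta}$
produced by $\delta Z(y,\cdot)$. It is linear in $\delta Z$ with
$y$-independent coefficients, so its average is the variation produced by
$\overline{\delta Z}$. The same is true of $\delta g_{\alpha\beta}$ and
$\delta\Phi$. The first term of (\ref{trans}) integrates to zero. Comparing
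with (\ref{proj}), we see that $\pi^{-k/2}\int d^ky$ turns (\ref{trans}) into
$\delta\FF'$. Then (\ref{duh}) gives
\begin{equation}\label{key}
\pi^{-k/2}\int d^ky\;\langle\delta e^\FF\rangle=\delta e^{\FF'}\,.
\end{equation}

We are ready to vary the action. By the cyclicity of the trace,
\begin{multline}\label{var}
\delta\LL_p=-\delta\Phi\,\LL_p
-\tau_pe^{-\Phi}\,{\rm Re}\sum K^{IJ}\,\Tr\big(N^{-1/2}E_I^\dagger\,\delta E_J\big)\\
-\tfrac12\tau_pe^{-\Phi}\sum\delta K^{IJ}\,\Tr\big(N^{-1/2}E_I^\dagger E_J\big)\,.
\end{multline}
The first term integrates to $-\delta\Phi'\LL_{p-k}$ by (\ref{Nlift}). In the
second term $I$ and $J$ are full. The Gaussians in (\ref{EI}) and
(\ref{Nlift}) cancel, and (c) gives
\begin{equation}
\Tr\big(N^{-1/2}E_I^\dagger\delta E_J\big)=2^{k/2}\,
\Tr'\big(N'^{-1/2}E'^\dagger_{I'}\,\langle\delta e^\FF\rangle_{J'}\big)\,.
\end{equation}
Only the last factor depends on $y$. By (\ref{key}) and (\ref{descent}), this
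term integrates to the corresponding term of $\delta\LL_{p-k}$.

For the third term, note that $\delta g_{ij}=0$, because $g_{ij}$ is bilinear
in $\p_iZ$ and $\p_jZ$. Let $r$ be the number of $y$-rows plus the number of
$y$-columns in the last determinant of (\ref{K}). There are three cases.
\begin{itemize}
\item If $r\ge2$, every term of the determinant contains a factor $g_{ij}$ or
two factors $g_{i\alpha}$. So $\delta K^{IJ}=0$.
\item If $r=1$, one of $I,J$ is full and the other lacks a single direction
$i$. Then $E_I^\dagger E_J\in\gamma_i\BB'$, and the trace vanishes by
(\ref{trace}).
\item If $r=0$, $\delta K^{IJ}$ is the variation of $K'^{I'J'}$ under
$\delta g_{\alpha\beta}$. The trace equals $2^{k/2}e^{-y^2}$ times the primed
trace.
\end{itemize}
So the third term also integrates to its counterpart in $\delta\LL_{p-k}$.
This completes the proof of (\ref{main}).

The term (\ref{w}) does not affect the result. On (\ref{lift}), $G_I$ vanishes
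if $I$ contains a $y$ direction. If neither $I$ nor $J$ contains one, then
$r=2k\ge2$, so $K^{IJ}$ and $\delta K^{IJ}$ both vanish. In every other case
at least two of $K^{IJ}$, $G_I$, $G_J$ vanish. Hence $\Delta N$ and its first
variation are zero.

Every primed variation occurs in (\ref{proj}), as we see by multiplying it by
a bump function of $y$ with unit average. It follows that \emph{the soliton
(\ref{lift}) solves all the equations of $\LL_p$ if and only if the primed
fields solve the equations of $\LL_{p-k}$.} This includes the equations of the
gauge fields that vanish in the ansatz. For $\BB'=\mathbb C$, (\ref{pf}) gives
\begin{equation}\label{dbi}
\LL_{p-k}=-\tau_{p-k}\,e^{-\Phi'}\sqrt{-\det(g'+F'+B')}\,.
\end{equation}
For $\BB'={\rm Cl}_1$ the soliton is a non-BPS brane, and it carries the
action (\ref{tdbi}) with the Gaussian potential.

Finally we return to finite $a$. For (\ref{static}), $e^{2y^2}N$ is
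independent of $y$. It is a polynomial in $1/a$ with constant term $N'$. Hence,
on any compact range of $\xi$, we have $N>0$ for large $a$, and the action
converges to that of the primed theory. The field equations in the coordinates
$(y,\xi)$ are smooth in $1/a$. When the primed equations hold, they are
therefore satisfied up to $O(1/a)$ on bounded sets.

\section{Fermions, the Wess-Zumino Term and $\kappa$-symmetry}\label{s4}

We include the 32 Goldstone fermions by letting $Z=(X,\Theta)$ be an embedding
into type II superspace \cite{tdbi,kappa}. Now $g$ is built from the
pulled back supervielbein, while $B$, $\Phi$ and the sum $C$ of the RR
potentials are pull-backs of superfields. Section \ref{s3} used only that
these fields are pull-backs, so it applies unchanged. It remains to treat
\begin{equation}\label{wz}
S_{WZ}=\tau_p\int\ch\wedge C\,.
\end{equation}

Write $|M|$ for the parity of $M$. Up to a factor, $\Lambda$ is the only
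element of definite parity such that
$\Lambda M=(-1)^{(|\Lambda|+1)|M|}M\Lambda$ for all $M$. The product
$\Lambda'u^\dagger$ has this property, so it equals $\Lambda$ up to a phase.
Only multi-indices $I'$ with the parity of $\Lambda'$ contribute to $\ch'$.
For these, both this phase and the ratio of the powers of $i$ in (\ref{ch})
are independent of $I'$. Components of (\ref{fact}) that are not full lack
some $\gamma_i$, and do not contribute to $\ch$. Hence, on (\ref{lift}),
\begin{equation}\label{chlift}
\ch=2^{k/2}e^{-y^2}\,dy^1\cdots dy^k\wedge\ch'
\end{equation}
up to a constant phase. Both sides are real, so the phase is a sign. We absorb
it in the choice of $\Lambda$.

Equation (\ref{chlift}) shows that (\ref{wz}) reduces to
$\tau_{p-k}\int\ch'\wedge C'$. Its variation has two terms. In
$\ch\wedge\delta C$ only the $d\xi$ components of $\delta C$ survive, and they
average to $\delta C'$. In $\delta\ch\wedge C$ only the full components of
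$\delta\ch$ survive, because $C$ contains no $dy$. By (c) and (\ref{key}),
these integrate to $(2\pi)^{k/2}\delta\ch'$. Thus both identities (\ref{main})
hold for the Wess-Zumino term as well.

For $\BB'=\mathbb C$ we obtain (\ref{dbi}) together with
$\tau_{p-k}\int e^{F'+B'}\wedge C'$. This is the BPS D-brane action, which is
$\kappa$-symmetric in on-shell backgrounds \cite{kappa}. Each of its solutions
gives an exact solution of the parent theory, to all orders in the fermions.
So does every $\kappa$-transform of such a solution. In flat superspace,
supersymmetry moves $Z$ by a map of the target and shifts $A$ by a pulled back
one-form. It therefore preserves the form (\ref{lift}), and acts on the primed
fields in the standard way.

We now turn to the action used in \cite{sen}. It consists of the superspace
version of (\ref{tdbi}) and the term
\begin{equation}
\int W(T)\,dT\wedge C\wedge e^{F+B}\,,\qquad\int W\,dT=\int V\,dT\,.
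\end{equation}
The integral condition suffices to reduce the action to the BPS one. It was
suggested in \cite{sen} that the field equations would follow as well. We
shall show that they do so precisely when $W=V$. This is the choice made in
\cite{kluson,ekl}.

At $1/a=0$ the kink has $T=y$, and all other fields are independent of $y$.
The matrix under the square root is block diagonal, with $yy$ entry equal to
one. Variations of its off-diagonal entries do not contribute at first order.
The variation of $T$ gives $\p_y(V\delta T)$ and $\p_y(W\delta T)$ times
$y$-independent factors, and so integrates to zero. Since $dT=dy$, the
Wess-Zumino term sees only the $d\xi$ components of the remaining variations.
Let $e_1$ and $e_2$ be the Euler-Lagrange expressions of the DBI and
Wess-Zumino actions of a D$(p-1)$-brane of unit tension. The full set of field
equations is then
\begin{equation}\label{VW}
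V(y)\,e_1(\xi)+W(y)\,e_2(\xi)=0\qquad\text{for all }y,\xi\,.
\end{equation}

If $W=V$, this is the BPS equation $e_1+e_2=0$. If $W\ne V$, the two functions
are linearly independent, since they have the same non-zero integral. Then
(\ref{VW}) requires $e_1=e_2=0$, which is strictly stronger. For an example,
take a flat brane in flat space with $\Theta=\zeta\,\xi^0\chi$. Here $\zeta$
is a single Grassmann constant, and $\chi\ne0$ is a constant spinor in the
image of the $\kappa$-projector. This is a $\kappa$-transform of $\Theta=0$,
so it solves the BPS equations. However, the fermionic component of $e_1$ is
proportional to $\Gamma^\alpha\p_\alpha\Theta=\zeta\,\Gamma^0\chi\neq0$. In
the static gauge the error is of order $a$ in the core. Its integral across
the core vanishes, but it is of the order that the bosonic check in \cite{sen}
requires to cancel.

\section{The Vortex of Sen's Brane-Antibrane Action}\label{s5}

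For one brane-antibrane pair in flat space, \cite{sen} proposes
\begin{equation}\label{pair}
\begin{split}
S&=-\int d^{p+1}x\;V\sum_{r=1,2}\sqrt{-\det{\bf A}_{(r)}}\,,\\
{\bf A}_{(r)\mu\nu}&=\eta_{\mu\nu}+\p_\mu Y_{(r)}\!\cdot\p_\nu Y_{(r)}
+F^{(r)}_{\mu\nu}+{\rm Re}\big((D_\mu T)^*D_\nu T\big)\,.
\end{split}
\end{equation}
Now $T$ is a complex number, $D=d-ib$ and $b=A^{(1)}-A^{(2)}$. The potential
depends on $s=|T|^2$ and on $(Y_{(1)}-Y_{(2)})^2$. In this section and the
next, $V(s)$ is its value for coincident branes and a dot denotes $d/ds$. We
assume that $V(s)$ is smooth, positive and integrable, with
\begin{equation}
V(0)=\tau_p\,,\qquad\beta(s)\equiv-\dot V/V>0\quad\text{for }s\ge0\,.
\end{equation}
Both $e^{-c|T|^2}$ and $1/\cosh(c|T|)$ are of this kind.

The vortex was found in \cite{sen} by minimizing the energy among rotationally
symmetric fields. We shall construct it from first order equations and show
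that it minimizes the energy without this restriction. For this we need a
solution of
\begin{equation}\label{phi}
\dot\varphi=1-\beta\cot\varphi\,,\qquad0<\varphi<\pi/2\quad\text{on }[0,\infty)\,.
\end{equation}

To see that one exists, integrate backwards from $\varphi_R(R)=\pi/2$. The
right hand side is positive at $\varphi=\pi/2$, and it is negative for small
$\varphi$, uniformly on $[0,R]$. So $\varphi_R$ stays in $(0,\pi/2)$ on
$[0,R)$. Solutions cannot cross, so $\varphi_R$ decreases as $R$ grows. Fix
$s_1$, let $\beta_0$ be the minimum of $\beta$ on $[0,s_1+1]$, and put
$\epsilon=\min(1,\arctan(\beta_0/2))$. Suppose that $R>s_1+1$ and that
$\varphi_R\le\epsilon$ at some point of $[0,s_1]$. From that point on
$\dot\varphi_R\le-1$, so $\varphi_R$ would reach zero by $s_1+1$. This is
impossible. Hence $\varphi_R>\epsilon$ on $[0,s_1]$, and the limit
$R\to\infty$ solves (\ref{phi}).

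Set $U=V\cos\varphi$. Then (\ref{phi}) gives $\dot U=-V\sin\varphi$, so that
$U^2+\dot U^2=V^2$. Consider static tachyon and magnetic fields on a plane,
with the branes coincident. Let $J={\rm Im}((D_1T)^*D_2T)$ and
$H=F^{(1)}_{12}-F^{(2)}_{12}$. The non-negative matrix
${\rm Re}((D_iT)^*D_jT)$ has determinant $J^2$. The energy therefore obeys
\begin{equation}\label{chain}
\begin{split}
E\ \ge\ E_0&\equiv\int d^2x\;V\sum_r\sqrt{J^2+(F^{(r)}_{12})^2}\\
&\ge\int d^2x\;V\sqrt{4J^2+H^2}\ \ge\ \Big|\int d^2x\;(UH-2\dot UJ)\Big|\,,
\end{split}
\end{equation}
where the last two steps are the triangle and Cauchy-Schwarz inequalities.
Writing $T=\sqrt s\,e^{i\psi}$, we have $2J\,d^2x=ds\wedge(d\psi-b)$. Hence
\begin{equation}\label{exact}
(UH-2\dot UJ)\,d^2x=d\Big[U(0)\,b+\big(U(0)-U\big)(d\psi-b)\Big]\,.
\end{equation}
The bracket is smooth at the zeros of $T$, since
$s(d\psi-b)={\rm Im}(T^*DT)$. Impose the boundary condition
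$\oint U(d\psi-b)\to0$ on large circles. For winding number $n$, Stokes'
theorem then gives
\begin{equation}
E\ \ge\ 2\pi U(0)\,|n|\,.
\end{equation}

Now take $y=ax$, with polar angle $\theta$, and consider the smooth fields
\begin{equation}\label{core}
T=y^1+iy^2\,,\qquad A^{(1)}=-A^{(2)}=\tfrac12\big(1-h(s)\big)d\theta\,,\qquad
h(s)=\exp\Big(-\int_0^s\cot\varphi\Big)\,.
\end{equation}
In the $y$ coordinates $J=h$ and $H=-2\dot h=2h\cot\varphi$. Thus $(2J,H)$ is
parallel to $(-\dot U,U)$, and the last two steps of (\ref{chain}) are
equalities. Moreover, by dominated convergence,
\begin{equation}
E=2\int d^2y\;V\sqrt{(1+a^{-2})(h^2+a^{-2})+\dot h^2}\ \longrightarrow\ E_0
\qquad\text{as }a\to\infty\,.
\end{equation}
So the thin vortex attains the bound, and its tension is
\begin{equation}\label{nogo}
2\pi U(0)=\tau_{p-2}\cos\varphi(0)\ <\ \tau_{p-2}\,.
\end{equation}
Thus \emph{no potential in this class gives the vortex of (\ref{pair}) the
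tension of a D$(p-2)$-brane.}\footnote{The relative normalization of $F$ and
$D$ in (\ref{pair}) is that of $2\pi\alpha'=1$. If the same formula is read
with $\alpha'=1$, as in \cite{sen}, the required tension is $4\pi^2\tau_p$ and
the deficit is larger.} This is why the exact descent relations required a
different action.

For constant $\beta$ we have $\tan\varphi=\beta$ and $h=e^{-s/\beta}$, and the
tension is $2\pi V(0)/\sqrt{1+\beta^2}$. This special solution was found in
\cite{ctt2}. There (\ref{descent}) was obtained by taking $\beta=1$ and
$V(0)=\sqrt2\,\tau_p$, but that choice gives the uncondensed pair the tension
$2\sqrt2\,\tau_p$. The configurations of \cite{iuy,kkkl} have $h\equiv1$, and
are not stationary once $h$ is allowed to vary.

\section{Equations of Motion on the Vortex}\label{s6}

We now complete the check left open in \cite{sen}. Restore reparametrization
invariance by replacing $\eta_{\mu\nu}$ in (\ref{pair}) with
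$\p_\mu X\cdot\p_\nu X$, where $X$ denotes the $p+1$ coordinates common to the
two branes. Use the coordinates $y^i=a(x^i-t^i(\xi))$ and set $1/a=0$. The
fluctuation ansatz of \cite{sen} then reads\footnote{A radial profile
$|T|=f(ar)$ differs from the linear one by a reparametrization of $y$.}
\begin{equation}\label{vlift}
X=X'(\xi)\,,\quad Y_{(r)}=Y'(\xi)\,,\quad T=y^1+iy^2\,,\quad
A^{(r)}=A^{(r)}_{\rm core}(y)+A'_\alpha(\xi)\,d\xi^\alpha\,,
\end{equation}
with the core fields (\ref{core}).

On this configuration $\p_iX$, $\p_iY_{(r)}$, $D_\alpha T$ and
$F^{(r)}_{i\alpha}$ all vanish. So each ${\bf A}_{(r)}$ is block diagonal,
with blocks
\begin{equation}
{\bf a}_{\alpha\beta}=g'_{\alpha\beta}+F'_{\alpha\beta}\,,\qquad
{\bf c}_{(r)ij}={\rm Re}\big((D_iT)^*D_jT\big)+F^{(r)}_{ij}\,.
\end{equation}
We assume $-\det{\bf a}>0$. Since $\det{\bf c}_{(r)}=h^2+\dot h^2>0$, the
Lagrangian is smooth at (\ref{vlift}).

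Take an arbitrary compactly supported variation. At first order the
off-diagonal blocks do not change the determinant. Since $D_\alpha T=0$, the
$\xi\xi$ block responds only to $\delta X$, $\delta Y_{(r)}$ and
$\delta A^{(r)}_\alpha$. Since $\p_iX=\p_iY_{(r)}=0$, the $yy$ block responds
only to $\delta T$ and $\delta A^{(r)}_i$. The potential responds only to
$\delta T$, being even in $Y_{(1)}-Y_{(2)}$. Therefore
\begin{equation}\label{vvar}
\delta S=-\int d^{p-1}\xi\;\sqrt{-\det{\bf a}}\;\delta E_0(\xi)
+\sum_r\int d^2y\;V\sqrt{h^2+\dot h^2}\;\,\delta_{r,y}S_0\,.
\end{equation}
Here $S_0=-\int d^{p-1}\xi\sqrt{-\det{\bf a}}$, and $\delta_{r,y}S_0$ is its
variation under $(\delta X,\delta Y_{(r)},\delta A^{(r)}_\alpha)$ at fixed
$y$. Likewise $\delta E_0(\xi)$ is the variation of the functional $E_0$ of
(\ref{chain}) at fixed $\xi$.

By (\ref{chain}) and (\ref{exact}), the core minimizes $E_0$ under all
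compactly supported changes of $T$, $A^{(1)}_i$ and $A^{(2)}_i$. Hence
$\delta E_0=0$. The weight in the second term of (\ref{vvar}) is positive, so
that term vanishes for all variations exactly when $S_0$ is stationary. We
conclude that \emph{Sen's vortex ansatz solves all the field equations of
(\ref{pair}) if and only if its collective fields solve the DBI equations.}

\section{Discussion}\label{s7}

The exact DBI dynamics found by Sen on the kink extends to every codimension,
at the level of the field equations. For the action (\ref{action}) it comes
with the exact tension, an energy bound and the $\kappa$-symmetric coupling to
RR fields. The reason is that the kinetic term and the RR coupling are built
from the same form $e^\FF$. On a thin soliton both depend only on its
components that fill the core, and these obey the single identity (\ref{key}).

The action should be regarded as a model. With $w=0$ the tachyon has $m^2=-2$,
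whereas string theory gives $-\pi$ in our units. The term (\ref{w}) can correct
the mass on the parent branes without affecting (\ref{main}), but we have
derived the energy bound only for $w=0$. We do not claim that the non-abelian
ordering agrees with string amplitudes beyond the quadratic terms.

The ansatz also has limitations. The $k$ normal coordinates $t^i$ are common
to all the branes of the resulting stack, and the normal bundle is taken to be
trivial. Of the fermions we have kept only the Goldstone modes. Finally,
(\ref{main}) shows that the modes depending on $y$ are not sourced. It does
not describe their evolution once they are excited, which was studied for the
kink in \cite{ekl}. It remains open whether matrix valued $t^i$ can be
included in a consistent truncation.

\end{document}
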